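\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Sol}{\mathcal{S}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Amalgams of finite groups in varieties of solvable groups%
\thanks{2020 MSC: Primary 20E06, 20F10, 20F16; Secondary 20D15, 20E10, 08B25.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for each $d\geq 4$ it is undecidable whether an amalgam of
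two finite groups can be embedded in a solvable group of derived length at
most~$d$. This holds for weak and for strong embeddings, for finite and for
arbitrary overgroups, and already for amalgams of metabelian $p$-groups.
For $d\leq 3$ all of these problems are decidable. We deduce that the least
derived length of a $p$-group containing a given amalgam is not computable,
and that an amalgamated coproduct of two finite groups in a solvable variety
can have unsolvable word problem.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

In this paper we will determine for which $d$ there can be an effective
criterion for embedding an amalgam of two finite groups in a solvable group
of derived length at most~$d$. Embedding criteria are known for finite
$p$-groups \cite{higman} and for every variety of nilpotent groups of class
two \cite{maierone,maiertwo,magidin}. For solvable groups, we will see that
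an effective criterion exists exactly when $d\leq 3$.

The identity of a group is denoted by $e$. We put $x^y=y^{-1}xy$,
$[x,y]=x^{-1}x^y$, and $[x,y,z]=[[x,y],z]$. The terms of the derived series
of $G$ are $G^{(0)}=G$, $G^{(1)}=G'$, and so on, and $\Sol_d$ is the variety
of all groups with $G^{(d)}=\{e\}$. Throughout, $p$ is a fixed prime, $G^p$
is the subgroup generated by the $p$-th powers, and $C_n$ is the cyclic
group of order~$n$. Modules are right modules and are written additively.
When a module is a normal subgroup of some group, the action is by
conjugation, so that $[v,g]$ corresponds to $v(g-1)$.

An \emph{amalgam} $(A,B;D)$ is a pair of groups $A$ and $B$ with a common
subgroup~$D$, called the core. It is \emph{weakly embeddable} in a class
$\mathcal{C}$ if $A$ and $B$ have embeddings into one group
$M\in\mathcal{C}$ which agree on~$D$; we then say that $M$ \emph{realizes}
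the amalgam. It is \emph{strongly embeddable} if we can also arrange for the
images of $A$ and $B$ to meet only in the image of~$D$. When an amalgam of
finite groups is the input of an algorithm, it is given by multiplication
tables.

Every amalgam of two finite groups is strongly embeddable in a finite group
\cite{neumann}. In smaller classes there are obstructions, and one would
like to read them off from $A$, $B$, and~$D$. The model for such a result is
the following:

\begin{theorem}[Higman \cite{higman}]
\label{higmanthm}
An amalgam $(A,B;D)$ of finite $p$-groups is embeddable in a finite
$p$-group if and only if $A$ and $B$ have chief series whose intersections
with $D$ give the same set of subgroups.
\end{theorem}

Maier \cite{maierone,maiertwo} found criteria in terms of powers and
commutators for the variety of nilpotent groups of class two, and Magidin
\cite{magidin} did so for each of its subvarieties. Leinen \cite{leinen}
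generalized Higman's theorem to classes of solvable groups, and bounded the
derived lengths of the overgroups he constructed. As Magidin points out,
Leinen's conditions refer to objects outside the amalgam, whereas one would
prefer conditions internal to it. Our main result shows that once the
derived length is prescribed, and is at least four, no condition that can
be checked on the amalgam will do.

\begin{theorem}
\label{main}
Let $p$ be a prime and let $d\geq 4$. There is no algorithm which halts on
every amalgam of two finite metabelian $p$-groups, and
\begin{itemize}
\item[(a)] answers ``yes'' if the amalgam is strongly embeddable in a finite
$p$-group of derived length at most $d$; and
\item[(b)] answers ``no'' if the amalgam is not weakly embeddable in
$\Sol_d$.
\end{itemize}
In particular, weak and strong embeddability of finite amalgams are
undecidable in every subclass of $\Sol_d$ that contains the finite
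$p$-groups of $\Sol_d$.
\end{theorem}

The amalgams we use are quite special. The core is elementary abelian, and
$A$ and $B$ have elementary abelian normal subgroups of index $p$ and $p^2$,
respectively. For $p=2$ both groups have exponent dividing four, $A$ has
class at most two, and $B$ has class at most three. The bound on $d$ cannot
be lowered:

\begin{theorem}
\label{small}
Let $d\leq 3$. An amalgam of two finite groups is weakly (resp.~strongly)
embeddable in $\Sol_d$ if and only if it is weakly (resp.~strongly)
embeddable in a finite group of $\Sol_d$, and it is decidable whether this
is the case.
\end{theorem}

The following example shows the simplest form of the obstruction we will
exploit.

\begin{example}
\label{guiding}
Let $E=\langle a,b\rangle$ be dihedral of order eight, with $a$ and $b$
involutions, and let $D$ be the regular module $\mathbb{F}_2E$, with
generator~$u$. The groups $A=D\rtimes\langle a\rangle$ and
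$B=D\rtimes\langle b\rangle$ have class two, and $(A,B;D)$ is strongly
embedded in $D\rtimes E\in\Sol_3$. In any group $M$ realizing the amalgam,
both $[u,a]$ and $[a,b]$ lie in $M'$. Their commutator can be calculated
inside $D$, one letter at a time, and it equals $u(a-1)([a,b]-1)\neq 0$.
So $M$ cannot be metabelian.
\end{example}

In the example, an element of the core is forced into a term of the derived
series, and therefore has to commute with certain words in $A$ and~$B$. If
the core is not normal, the translates of such an element can span an
infinite module. The amalgam imposes finitely many relations on that
module, and the law of $\Sol_d$ makes infinitely many operators on it
commute. We will use those operators as the cells of a Turing tape.

Simulating a machine by commuting operators in a solvable group goes back to
Kharlampovich \cite{kharone}. Umirbaev \cite{umirbaev} used modules over
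free metabelian groups to show that the subgroup membership problem is
undecidable in free solvable groups of derived length three. Treating finite
and infinite models together, by means of recursively inseparable sets, is
the method of Gurevich \cite{gurevich}, Slobodskoi \cite{slobodskoi}, and
Kharlampovich \cite{khartwo}. Section~2 is a self-contained variant of these
ideas. What is new is that the whole simulation fits inside an amalgam of
two finite groups, whose amalgamated free product is virtually free, and
that it does so at the smallest possible derived length. For finite
semigroups and rings, undecidability of the embedding problem for amalgams
is due to Sapir \cite{sapir} and Jackson \cite{jackson}. We do not settle
the problem for solvable groups when no bound is placed on the derived
length.

In Section~1 we recall coproducts, prove Theorem~\ref{small}, and locate
certain wreath products deep in the derived series of a free product. In
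Section~2 we attach a module to a Turing machine. In Section~3 we pass from
modules to amalgams and prove Theorem~\ref{main}. Finally, in Section~4 we
give applications to finite realizations, to word problems, and to closures
of subgroups of free groups.

\section{Preliminary results}

\subsection*{Coproducts}

Let $(A,B;D)$ be an amalgam and let $G=A*_DB$ be the amalgamated free
product. Any two morphisms from $A$ and $B$ to a group of $\Sol_d$ which
agree on $D$ factor through $G/G^{(d)}$. When $A,B\in\Sol_d$, this quotient
is the \emph{amalgamated coproduct} $A\amalg_D^{\Sol_d}B$. Since
$A\cap B=D$ in~$G$, we have:

\begin{lemma}
\label{coproduct}
The amalgam is weakly embeddable in $\Sol_d$ if and only if $G^{(d)}$
contains no nontrivial element of $A\cup B$. It is strongly embeddable in
$\Sol_d$ if and only if $G^{(d)}$ contains no nontrivial element of the set
$AB$.
\end{lemma}

If $A$ and $B$ are finite, then $G$ has solvable word problem and we can
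enumerate the elements of $G^{(d)}$. So the finite amalgams which fail to be
weakly (resp.~strongly) embeddable in $\Sol_d$ form a recursively enumerable
set. The same is clearly true of those which are weakly (resp.~strongly)
embeddable in a finite group of~$\Sol_d$.

\begin{proof}[Proof of Theorem~\ref{small}]
The abelian group $G/G'$ is generated by finitely many elements of finite
order. Hence it is finite, and $G'$ is finitely generated. As $d\leq 3$, the
image of $G'$ in $G/G^{(d)}$ is a finitely generated metabelian group, and
such groups are residually finite by a theorem of P.~Hall \cite{hall}. That
image has finite index, so $G/G^{(d)}$ is residually finite as well.

If the amalgam is weakly (resp.~strongly) embeddable in $\Sol_d$, then the
finitely many nontrivial elements of $A\cup B$ (resp.~of $AB$) survive in
$G/G^{(d)}$, and therefore in one of its finite quotients. This gives the
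first assertion. It also shows that both the embeddable amalgams and the
non-embeddable ones are recursively enumerable, which gives the second.
\end{proof}

\subsection*{Wreath products in the derived series}

Let $A_0=C_p$ and $B_0=C_p\times C_p$. We will call a pair $(\Gamma,d)$
\emph{admissible} if either
\begin{itemize}
\item[(I)] $\Gamma=A_0*B_0$ and $d\geq 4$; or
\item[(II)] $\Gamma$ is free of rank two and $d\geq 3$.
\end{itemize}
Case (II) is needed only for Theorem~\ref{closure}.

Put $K_0=\Gamma$ and $K_{j+1}=K_j'K_j^p$. Each $K_j$ is a normal subgroup of
$p$-power index in $\Gamma$, and contains $\Gamma^{(j)}$. In case (I),
$K_1=\Gamma'$ is the kernel of the map $\Gamma\to A_0\times B_0$, so it is
free of rank $(p-1)(p^2-1)\geq 3$; see \cite[I.1.3]{serre}. Let $j_0=1$ in
case (I), and $j_0=0$ in case (II). Then $K_j$ is free of finite rank for
all $j\geq j_0$.

\begin{lemma}
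\label{extend}
Let $K$ be a free group of finite rank, and let $x,y\in K$ be linearly
independent modulo $K'K^p$. Given a finite $p$-group $H$, there is a
morphism $K\to H$ with any prescribed values at $x$ and~$y$.
\end{lemma}

\begin{proof}
Let $s$ be the rank of $K$. Choose $z_1=x$, $z_2=y$, $z_3,\ldots,z_s$
projecting to a basis of $K/K'K^p$. By Burnside's basis theorem, these
elements generate every finite $p$-quotient of~$K$. If two morphisms
$\psi_1,\psi_2\colon K\to H$ agree on the $z_i$, it follows that the image
of $(\psi_1,\psi_2)\colon K\to H\times H$ lies in the diagonal, so
$\psi_1=\psi_2$. Thus evaluation at the $z_i$ is an injection from
$\mathrm{Hom}(K,H)$ to the set of $s$-tuples of elements of~$H$. Both sets
have $|H|^s$ elements, so it is a bijection.
\end{proof}

\begin{lemma}
\label{independent}
For each $j\geq j_0$ there exist $x,y\in\Gamma^{(j)}$ which are linearly
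independent in $K_j/K_{j+1}$.
\end{lemma}

\begin{proof}
For $j=j_0$ we have $K_j=\Gamma^{(j)}$, and we take two members of a free
basis. Suppose that $x$ and $y$ have been found for~$j$. Let
$H=C_p\wr(C_p\times C_p)$, with top group $\langle c_1,c_2\rangle$, and let
$s$ generate the base as a regular module for the top group. By
Lemma~\ref{extend} there is a morphism $\psi\colon K_j\to H$ with
$\psi(x)=c_1s$ and $\psi(y)=c_2$. The top group and the base are both
elementary abelian, so $\psi$ carries $K_{j+1}$ into the base and kills
$K_{j+2}$. In module notation,
\[
\psi\bigl([x,y]\bigr)=s(c_2-1),\qquad
\psi\bigl([x,y]^x\bigr)=s(c_2-1)c_1 .
\]
These two vectors are nonzero and have disjoint supports. So $[x,y]$ and
$[x,y]^x$, which lie in $\Gamma^{(j+1)}$, are independent in
$K_{j+1}/K_{j+2}$.
\end{proof}

For positive integers $r$ and $n$, let
\[
L(r,n)=\Bigl\langle t,\ell_1,\ldots,\ell_r \Bigm|
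t^n=\ell_a^{\,p}=\bigl[\ell_a^{\,t^i},\ell_b^{\,t^j}\bigr]=e
\ \text{ for all } a,b,i,j\Bigr\rangle .
\]
This is the wreath product of an elementary abelian group of rank $r$
by~$C_n$. In the next result it is essential that the elements of $\Gamma$
do not depend on~$n$.

\begin{proposition}
\label{wreath}
Let $(\Gamma,d)$ be admissible and let $r\geq 1$. There exist $t\in\Gamma$
and $\ell_1,\ldots,\ell_r\in\Gamma^{(d-2)}$ with the following property. For
every power $n$ of $p$ there is a normal subgroup $N$ of $\Gamma$, contained
in $K_{d-3}$, such that
\begin{itemize}
\item[(a)] $P=\Gamma/N$ is a finite $p$-group in $\Sol_{d-1}$; and
\item[(b)] the subgroup of $P$ generated by the images of
$t,\ell_1,\ldots,\ell_r$ maps onto $L(r,n)$, with each generator going to
the one of the same name.
\end{itemize}
\end{proposition}

\begin{proof}
Write $K=K_{d-3}$, and take $x,y\in\Gamma^{(d-3)}$ as in
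Lemma~\ref{independent}. Fix a power $h$ of $p$ with $h>r$, and set
\[
t=x^h,\qquad \ell_a=[y,x]^{x^{a-1}}\quad(1\leq a\leq r).
\]
Given $n$, let $H=C_p\wr C_{hn}$. Let $c$ generate the top group, and let
$s_i$, $i\in\ZZ/hn\ZZ$, be a basis of the base with $s_i^{\,c}=s_{i+1}$.
By Lemma~\ref{extend} there is a morphism $\psi\colon K\to H$ with
$\psi(x)=c$ and $\psi(y)=s_0$. Then $\psi(t)=c^h$ has order $n$, and
\[
\psi\bigl(\ell_a^{\,t^i}\bigr)=s_{ih+a-1}^{-1}\,s_{ih+a}
\qquad(1\leq a\leq r,\ 0\leq i<n).
\]
For a fixed $i$ these $r$ elements are independent and involve only
$s_{ih},\ldots,s_{ih+r}$. Since $r<h$, different values of $i$ involve
disjoint sets of basis elements. So all $rn$ elements are independent, and
$\psi(t),\psi(\ell_1),\ldots,\psi(\ell_r)$ are standard generators for a
copy of $L(r,n)$.

Let $N$ be the intersection of the finitely many $\Gamma$-conjugates of
$\ker\psi$. Then $K/N$ embeds in a finite direct power of $H$, so it is a
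finite metabelian $p$-group. As $\Gamma/K$ is a finite $p$-group in
$\Sol_{d-3}$, we obtain~(a). Since $\psi$ factors through $K/N$, we also
obtain~(b).
\end{proof}

\section{Machines and modules}

\subsection*{Machines}

We describe Turing machines in a form suited to our purpose. There is a
finite alphabet $\Sigma$, and a finite set of states $Q$ containing two
distinct final states $q_+$ and~$q_-$. A \emph{tape} is a function $\tau$
from a finite subset of $\ZZ$ to $\Sigma$; the cells outside its domain are
\emph{empty}. A \emph{configuration} is a pair $(q,\tau)$ with $q\in Q$.
Cells are always numbered so that the head is at~$0$.

An \emph{instruction} has the form
\[
(q,\sigma)\longrightarrow(q',\rho,\varepsilon),
\]
where $q,q'\in Q$, the state $q$ is not final, $\sigma\in\Sigma$, $\rho$ is
a tape with domain $\{0\}$ or $\{0,1\}$, and $\varepsilon\in\{-1,0,1\}$. A
\emph{machine} has at most one instruction for each pair $(q,\sigma)$.

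To apply the instruction above to a configuration $(q,\tau)$ with
$\tau(0)=\sigma$, let $\nu$ be the tape obtained from $\tau$ by emptying
cell~$0$. If the domains of $\nu$ and $\rho$ meet, the machine \emph{jams}.
Otherwise the next configuration is $(q',\tau')$, where
\[
\tau'(i)=(\rho\cup\nu)(i+\varepsilon).
\]
The machine stops if it jams or if no instruction applies. A configuration
is \emph{accepted} (resp.~\emph{rejected}) if the machine reaches the state
$q_+$ (resp.~$q_-$) from it in zero or more steps.

All of these definitions also make sense with $\ZZ/n\ZZ$ in place of $\ZZ$,
for $n\geq 2$; we then speak of \emph{circular} tapes of length~$n$. A
finite computation uses only a finite interval of cells. So if a
configuration is accepted, then its reduction modulo $n$ is accepted for all
sufficiently large~$n$.

Recall that two disjoint sets of integers are \emph{recursively inseparable}
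if no recursive set contains one of them and is disjoint from the other.

\begin{lemma}
\label{machine}
There exist a machine and a computable sequence of configurations
$(q_0,\tau_m)$, $m\geq 0$, such that the sets
\[
E_+=\{m\mid (q_0,\tau_m)\text{ is accepted}\},\qquad
E_-=\{m\mid (q_0,\tau_m)\text{ is rejected}\}
\]
are recursively inseparable.
\end{lemma}

\begin{proof}
There is a partial recursive function with values in $\{0,1\}$ for which the
preimages of $0$ and of $1$ are recursively inseparable
\cite[\S7.7]{rogers}. Take an ordinary Turing machine, with a tape infinite
to the right only, which computes this function and ends in state $q_+$ or
$q_-$ according as the value is $1$ or~$0$. Its instructions are of the form
above, with $\rho$ having domain~$\{0\}$.

Add a new letter $\#$, and let $\tau_m$ consist of the input for $m$
followed by~$\#$. For each non-final state, add an instruction which, on
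reading $\#$, writes a blank in cell $0$ and $\#$ in cell $1$, without
moving or changing state. These instructions supply blank cells as they are
needed, and cause no jams when the machine is started on $(q_0,\tau_m)$.
\end{proof}

We fix this machine for the rest of the paper.

\subsection*{The module of a machine}

Let $(\Gamma,d)$ be admissible. Apply Proposition~\ref{wreath} with
$r=|\Sigma|+2$, and rename the elements $\ell_1,\ldots,\ell_r$ of
$\Gamma^{(d-2)}$ as
\[
\ell_\sigma\ \ (\sigma\in\Sigma),\qquad \alpha,\qquad\beta .
\]
In the group algebra $\Fp\Gamma$, define
\[
X_{i,\sigma}=t^{-i}\ell_\sigma t^i-1,\qquad
\mu(\tau)=\prod_{i\in\operatorname{dom}\tau}X_{i,\tau(i)},
\]
with the factors in order of increasing~$i$. Note that
\begin{equation}
\label{shift}
t^\varepsilon X_{i+\varepsilon,\sigma}=X_{i,\sigma}t^\varepsilon .
\end{equation}

Let $F_0$ be the free $\Fp\Gamma$-module with basis $\{v_q\mid q\in Q\}$,
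and let $F\supseteq F_0$ be the free module with basis
$\{u_q,v_q\mid q\in Q\}$. Let $\Rel_0\subseteq F_0$ consist of $v_{q_-}$,
together with the element
\begin{equation}
\label{instruction}
v_qX_{0,\sigma}-v_{q'}t^\varepsilon\mu(\rho)
\end{equation}
for each instruction $(q,\sigma)\to(q',\rho,\varepsilon)$. Let
$\Rel\subseteq F$ consist of $\Rel_0$, together with the elements
\begin{equation}
\label{depth}
v_q-u_q(\alpha-1)(\beta-1)\qquad(q\in Q).
\end{equation}
Both sets are finite. The elements (\ref{depth}) play no part in the
computation; they will serve to force the $v_q$ into the last term of a
derived series. Finally, put
\[
w_m=v_{q_0}\mu(\tau_m)\in F_0 .
\]

\begin{proposition}
\label{rejected}
Let $V$ be an $\Fp\Gamma$-module on which $\Gamma^{(d-1)}$ acts trivially,
and let $f\colon F_0\to V$ be a module map with $f(\Rel_0)=0$. If
$m\in E_-$, then $f(w_m)=0$.
\end{proposition}

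\begin{proof}
All conjugates of the $\ell_\sigma$ lie in $\Gamma^{(d-2)}$, which acts on
$V$ through an abelian quotient. So the $X_{i,\sigma}$ commute with one
another as operators on~$V$. Suppose that the instruction
$(q,\sigma)\to(q',\rho,\varepsilon)$ takes $(q,\tau)$ to $(q',\tau')$, and
let $\nu$ be $\tau$ with cell $0$ emptied. By (\ref{instruction}) and
(\ref{shift}),
\begin{align*}
f(v_q)\mu(\tau)&=f(v_q)X_{0,\sigma}\,\mu(\nu)\\
&=f(v_{q'})t^\varepsilon\mu(\rho)\mu(\nu)\\
&=f(v_{q'})\mu(\tau')t^\varepsilon .
\end{align*}
Following the computation from $(q_0,\tau_m)$, we find that
$f(w_m)=f(v_{q_-})\mu(\tau)t^j$ for some tape $\tau$ and some integer~$j$.
This is zero, because $v_{q_-}\in\Rel_0$.
\end{proof}

\begin{proposition}
\label{accepted}
If $m\in E_+$, then there exist a finite $p$-group $P=\Gamma/N$ in
$\Sol_{d-1}$ with $N\subseteq K_{d-3}$, a finite $\Fp P$-module $V$, and a
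map of $\Fp\Gamma$-modules $f\colon F\to V$ such that $f(\Rel)=0$ and
$f(w_m)\neq 0$.
\end{proposition}

\begin{proof}
Choose a power $n\geq 2$ of $p$ so large that $(q_0,\tau_m)$ reduces modulo
$n$ to an accepted circular configuration.

Let $R$ be the commutative $\Fp$-algebra with generators $Y$, $Z$, and
$X_{i,\sigma}$ for $i\in\ZZ/n\ZZ$ and $\sigma\in\Sigma$, subject to the
relations
\[
Y^2=Z^2=0,\qquad X_{i,\sigma}X_{i,\sigma'}=0
\quad\text{for all }i,\sigma,\sigma'
\]
(including $\sigma=\sigma'$). Let $\Lambda$ be the skew group ring over $R$
of a cyclic group $\langle t\rangle$ of order $n$, where $t$ commutes with
$Y$ and $Z$, and $t^{-1}X_{i,\sigma}t=X_{i+1,\sigma}$. For a circular tape
$\tau$ we define $\mu(\tau)\in R$ as before. Then $\Lambda$ has as a basis
the products
\[
Y^aZ^b\mu(\tau)t^j,\qquad a,b\in\{0,1\},\quad j\in\ZZ/n\ZZ,
\]
with $\tau$ ranging over the circular tapes of length~$n$. The assignment
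\[
t\mapsto t,\qquad \ell_\sigma\mapsto 1+X_{0,\sigma},\qquad
\alpha\mapsto 1+Y,\qquad\beta\mapsto 1+Z
\]
respects the defining relations of $L(r,n)$. So every $\Lambda$-module is an
$L(r,n)$-module, and our two uses of the symbols $X_{i,\sigma}$ and
$\mu(\tau)$ agree.

Let $U$ be the free $\Lambda$-module with basis $\{y_q\mid q\in Q\}$, and
put $z_q=y_qYZ$. Let $J$ be the submodule generated by $z_{q_-}$ and the
elements $z_qX_{0,\sigma}-z_{q'}t^\varepsilon\mu(\rho)$, one for each
instruction. We claim that
\[
z_{q_0}\mu(\tau_m)\notin J.
\]

Define a linear functional $\varphi\colon U\to\Fp$ by letting
$\varphi\bigl(z_q\mu(\tau)t^j\bigr)=1$ whenever the circular configuration
$(q,\tau)$ is accepted, and letting $\varphi$ vanish on all other basis
vectors. By the choice of $n$ we have $\varphi(z_{q_0}\mu(\tau_m))=1$, so it
is enough to show that $\varphi(J)=0$.

The generators of $J$ are annihilated by $Y$ and $Z$. Hence $J$ is spanned
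by their products with the elements $\mu(\nu)t^j$. The functional vanishes
on $z_{q_-}\mu(\nu)t^j$, since no configuration in state $q_-$ is accepted.
It remains to consider
\begin{equation}
\label{spanning}
z_qX_{0,\sigma}\,\mu(\nu)t^j-z_{q'}t^\varepsilon\mu(\rho)\mu(\nu)t^j .
\end{equation}
If cell $0$ of $\nu$ is not empty, then both terms are zero, because $0$
lies in the domain of~$\rho$. Otherwise the first term is $z_q\mu(\tau)t^j$,
where $\tau$ is $\nu$ with $\sigma$ written in cell $0$, and we apply the
instruction to $(q,\tau)$. There are two possibilities.
\begin{itemize}
\item[(i)] The machine jams. Then $(q,\tau)$ is not accepted, so $\varphi$
vanishes on the first term. The second term is zero, since
$\mu(\rho)\mu(\nu)=0$.
\item[(ii)] The machine passes to $(q',\tau')$. Then the second term is
$z_{q'}\mu(\tau')t^{j+\varepsilon}$. As the machine is deterministic,
$(q,\tau)$ is accepted if and only if $(q',\tau')$ is, so $\varphi$ takes
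the same value on both terms.
\end{itemize}
Thus $\varphi$ vanishes on (\ref{spanning}), and the claim is proved.

Now take $P=\Gamma/N$ as in Proposition~\ref{wreath}, and let $L$ be the
subgroup of $P$ generated by the images of $t$, $\alpha$, $\beta$, and the
$\ell_\sigma$. Then $U/J$ is a finite $\Fp L$-module, and it is an
$L$-submodule of the induced module
\[
V=(U/J)\otimes_{\Fp L}\Fp P .
\]
Define $f(u_q)=y_q+J$ and $f(v_q)=z_q+J$. The coefficients of $w_m$ and of
the elements of $\Rel$ involve only $t$, $\alpha$, $\beta$, and the
$\ell_\sigma$, so we may compute their images in $U/J$. We get $f(\Rel)=0$
from the definitions of $z_q$ and $J$, and $f(w_m)\neq 0$ from the claim.
\end{proof}

\section{Weak and strong embeddability}

In this section $\Gamma=A_0*B_0$ and $d\geq 4$.

\subsection*{Split amalgams}

\begin{definition}
An amalgam $(A,B;D)$ is \emph{split} if
\[
A=W_A\rtimes A_0,\qquad B=W_B\rtimes B_0,
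\]
where $W_A$ and $W_B$ are finite elementary abelian $p$-groups, each
containing~$D$.
\end{definition}

The two factors of a split amalgam are metabelian $p$-groups. If $p=2$, the
augmentation ideals of $\mathbb{F}_2A_0$ and $\mathbb{F}_2B_0$ have square
and cube equal to zero, respectively. So $A$ has class at most two and $B$
has class at most three, as stated in the introduction.

The group $\Gamma$ does not act on the core of a split amalgam. But a
particular element of the core can be conjugated by a long word of $\Gamma$
without leaving the amalgam, provided that every intermediate conjugate
lies in the core. The next definition keeps track of finitely many such
calculations.

For a finite set $\Pi\subseteq\Gamma$, let $F_\Pi$ be the $\Fp$-span of the
elements $xg$, where $x$ is one of the $u_q$ or $v_q$, and $g\in\Pi$. We say
that $\Pi$ is a \emph{window} if it contains $e$, $\alpha$, $\beta$, and
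$\alpha\beta$; it contains every initial segment of the normal form in
$A_0*B_0$ of each of its elements; and $\Rel\subseteq F_\Pi$.

\begin{definition}
Let $\Pi$ be a window. A \emph{$\Pi$-marking} of a split amalgam $(A,B;D)$
is a morphism $\delta$ from the additive group of $F_\Pi$ to $D$ such that:
\begin{itemize}
\item[(1)] $\delta(xgh)=\delta(xg)^h$ whenever $x$ is one of the $u_q$ or
$v_q$, $h\in A_0\cup B_0$, and $g,gh\in\Pi$; here the conjugate is computed
in $A$ if $h\in A_0$, and in $B$ if $h\in B_0$;
\item[(2)] $\delta(z)=e$ for all $z\in\Rel$.
\end{itemize}
\end{definition}

Given a marking, let $G=A*_DB$. The inclusions of $A_0$ and $B_0$ induce a
morphism $\Gamma\to G$, and we use the same letter for an element of
$\Gamma$ and for its image. For $z=\sum c_{x,g}\,xg\in F$, with
$0\leq c_{x,g}<p$, put
\begin{equation}
\label{hat}
\widehat{z}=\prod_{x,g}\bigl(\delta(x)^g\bigr)^{c_{x,g}}\in G,
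\end{equation}
with the factors taken in some fixed computable order. By (1) and induction
on the length of the normal form, we have $\delta(xg)=\delta(x)^g$ in $G$
for every $g\in\Pi$. Therefore
\begin{equation}
\label{hatisdelta}
\widehat{z}=\delta(z)\qquad\text{for all }z\in F_\Pi .
\end{equation}

\begin{lemma}
\label{collapse}
Let $(A,B;D)$ be a split amalgam with a $\Pi$-marking $\delta$, and let
$G=A*_DB$. If $m\in E_-$, then $\widehat{w}_m\in G^{(d)}$.
\end{lemma}

\begin{proof}
Fix $q$, and write $u=\delta(u_q)$. The elements $u$, $u^\alpha$, $u^\beta$,
and $u^{\alpha\beta}$ all lie in $D$, so they commute. Applying (2) to the
element (\ref{depth}), we get
\[
\delta(v_q)=(u^\alpha)^{-1}\,u\,(u^\beta)^{-1}\,u^{\alpha\beta}
=[u,\alpha,\beta].
\]
Both $\alpha$ and $\beta$ lie in the normal subgroup $G^{(d-2)}$. So
$[u,\alpha]\in G^{(d-2)}$, and $\delta(v_q)\in G^{(d-1)}$.

Let $V$ be the set of elements of order dividing $p$ in the abelian group
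$G^{(d-1)}/G^{(d)}$. Under conjugation $V$ is an $\Fp\Gamma$-module, on
which $\Gamma^{(d-1)}$ acts trivially. Since $\delta(v_q)^p=e$, we can
define a module map $f\colon F_0\to V$ by $f(v_q)=\delta(v_q)G^{(d)}$. Then
$f(z)=\widehat{z}\,G^{(d)}$ for all $z\in F_0$. By (\ref{hatisdelta}) and
(2), $f$ kills $\Rel_0$. Proposition~\ref{rejected} now shows that $f$ kills
$w_m$, which is the assertion.
\end{proof}

\begin{lemma}
\label{extract}
Let $P=\Gamma/N$ with $N\subseteq\Gamma'$, let $V$ be an $\Fp P$-module, and
let $f\colon F\to V$ be a map of $\Fp\Gamma$-modules with $f(\Rel)=0$. Let
$\Pi$ be a window. Then $V\rtimes P$ has subgroups $A$ and $B$ such that
$(A,B;A\cap B)$ is a split amalgam with
\begin{equation}
\label{bound}
\dim W_A\leq p^2\dim F_\Pi,\qquad \dim W_B\leq p^2\dim F_\Pi,
\end{equation}
and the restriction of $f$ to $F_\Pi$ is a $\Pi$-marking of this amalgam.
\end{lemma}

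\begin{proof}
Since $P$ maps onto $\Gamma/\Gamma'=A_0\times B_0$, the groups $A_0$ and
$B_0$ embed in $P$ and intersect trivially there. Let $W_A$ be the
$A_0$-submodule of $V$ generated by $f(F_\Pi)$, and let $W_B$ be the
$B_0$-submodule generated by the same set. These satisfy (\ref{bound}). Put
$A=W_AA_0$ and $B=W_BB_0$. Then $A\cap B=W_A\cap W_B$, which contains
$f(F_\Pi)$. Condition (1) holds because $f$ is a module map, and (2) holds
by hypothesis.
\end{proof}

\subsection*{Undecidability}

We can now prove the main result, in a slightly more precise form.

\begin{theorem}
\label{splitmain}
There is no algorithm which halts on every split amalgam, answers ``yes'' on
those which are strongly embeddable in a finite $p$-group of $\Sol_d$, and
answers ``no'' on those which are not weakly embeddable in~$\Sol_d$.
\end{theorem}

\begin{proof}
Given $m$, we can compute $w_m$, and then a window $\Pi$ with
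$w_m\in F_\Pi$. Let $\mathcal{L}_m$ be the list of all split amalgams, up to
isomorphism, which satisfy (\ref{bound}) and have a $\Pi$-marking $\delta$
with $\delta(w_m)\neq e$. There are only finitely many amalgams satisfying
(\ref{bound}), and finitely many maps $\delta$ to test for each of them. So
$\mathcal{L}_m$ is finite, and can be computed from~$m$.

Suppose that $m\in E_+$. Take $P$, $V$, and $f$ as in
Proposition~\ref{accepted}, noting that $K_{d-3}\subseteq K_1=\Gamma'$. By
Lemma~\ref{extract}, some member of $\mathcal{L}_m$ is strongly embedded in
$V\rtimes P$. This is a finite $p$-group, and it lies in $\Sol_d$ because
$V$ is abelian and $P\in\Sol_{d-1}$.

Suppose instead that $m\in E_-$. Let $(A,B;D)$ be a member of
$\mathcal{L}_m$, with marking $\delta$ such that $\delta(w_m)\neq e$. By
(\ref{hatisdelta}) and Lemma~\ref{collapse}, $\delta(w_m)$ is a nontrivial
element of $D$ lying in $(A*_DB)^{(d)}$. By Lemma~\ref{coproduct}, the
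amalgam is not weakly embeddable in~$\Sol_d$.

If an algorithm as in the statement existed, then the set of all $m$ for
which it answers ``yes'' on at least one member of $\mathcal{L}_m$ would be
recursive. This set would contain $E_+$ and be disjoint from $E_-$, contrary
to Lemma~\ref{machine}.
\end{proof}

Theorem~\ref{main} follows at once.

\begin{remark}
The amalgams which are not weakly embeddable in $\Sol_d$ form a recursively
enumerable set, so the weakly embeddable ones do not; and likewise for
strong embeddability. This excludes more than the internal criteria.
Embeddability in $\Sol_d$ cannot be characterized by the existence of finite
auxiliary groups and morphisms with effectively checkable properties, no
matter how large these are allowed to be.
\end{remark}

\begin{remark}
The proof needs one term of the derived series for the module, one for the
tape cells, and one in which the shift $t$ can have arbitrarily large order.
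The quotient $G/G'$ is finite and cannot supply the shift. This accounts for
the threshold $d=4$.
\end{remark}

\section{Applications}

\subsection*{Finite realizations}

By Theorem~\ref{higmanthm}, we can decide whether an amalgam of finite
$p$-groups is embeddable in a finite $p$-group. If it is, we can also find
the least nilpotency class of a group realizing it, by examining in turn the
finite groups $G/\gamma_{c+1}(G)$, where $G=A*_DB$. The derived length
behaves quite differently.

\begin{corollary}
\label{finite}
Let $\mathcal{H}$ be the set of split amalgams which are embeddable in a
finite $p$-group, and let $d\geq 4$.
\begin{itemize}
\item[(a)] The least derived length of a finite $p$-group realizing a member
of $\mathcal{H}$ is not a computable function of the amalgam. The same holds
with ``finite solvable group'' or ``solvable group'' in place of ``finite
$p$-group.''
\item[(b)] Infinitely many members of $\mathcal{H}$ are strongly embeddable
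in $\Sol_d$, but are not even weakly embeddable in any finite group of
$\Sol_d$.
\item[(c)] There is no recursive function $\theta$ such that every member
$(A,B;D)$ of $\mathcal{H}$ which is realized by a finite group of $\Sol_d$
is realized by one of order at most $\theta(|A|\,|B|)$.
\end{itemize}
\end{corollary}

\begin{proof}
In each case, we show that a failure of the statement would give an
algorithm contradicting Theorem~\ref{splitmain}. The algorithm first tests
Higman's condition, and answers ``no'' if the amalgam is not
in~$\mathcal{H}$. For (a), it then answers ``yes'' exactly when the least
derived length is at most~$d$. For (c), it answers ``yes'' exactly when some
group of $\Sol_d$ of order at most $\theta(|A|\,|B|)$ realizes the amalgam.

For (b), suppose that there are only finitely many such amalgams, and let
the algorithm answer ``yes'' on them. On any other member of $\mathcal{H}$
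it runs two searches at the same time. One looks for a finite group of
$\Sol_d$ realizing the amalgam, and answers ``yes'' on finding it. The other
looks for a nontrivial element of $AB$ in $(A*_DB)^{(d)}$, and answers
``no'' on finding it. By assumption and Lemma~\ref{coproduct}, at least one
search succeeds. The second cannot succeed on an amalgam that is strongly
embeddable in $\Sol_d$, and the first cannot succeed on one that is not
weakly embeddable in~$\Sol_d$. So the answers are as required.
\end{proof}

\subsection*{Word problems}

Brude and Sasyk \cite{brude} show that for $d\geq 3$ the $d$-solvable
product of two groups with solvable word problem need not have solvable word
problem. With amalgamation and $d\geq 4$, this can happen even when both
factors are finite.

\begin{theorem}
\label{wordproblem}
Let $d\geq 4$. There is an amalgam $(A,B;D)$ of finite metabelian
$p$-groups, strongly embeddable in $\Sol_d$, such that
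$A\amalg_D^{\Sol_d}B$ has unsolvable word problem. In particular, there is a
finitely generated virtually free group $G$ such that $G/G^{(d)}$ has
unsolvable word problem.
\end{theorem}

\begin{proof}
Let $\overline{F}$ be the quotient of $F$ by the submodule generated by
$\Rel$, and fix a window~$\Pi$. Lemma~\ref{extract}, with $N=\{e\}$, gives a
marked split amalgam $(A,B;D)$ inside $\overline{F}\rtimes\Gamma$. Let
$G=A*_DB$. Formula (\ref{hat}) gives a computable sequence of words
$\widehat{w}_m$ in the generators of~$G$.

If $m\in E_-$, then $\widehat{w}_m\in G^{(d)}$ by Lemma~\ref{collapse}. If
$m\in E_+$, take $P$, $V$, and $f$ as in Proposition~\ref{accepted}. The
composite
\[
G\longrightarrow\overline{F}\rtimes\Gamma\longrightarrow V\rtimes P
\]
sends $\widehat{w}_m$ to $f(w_m)\neq 0$. Since $V\rtimes P\in\Sol_d$, we
conclude that $\widehat{w}_m\notin G^{(d)}$. A solution to the word problem
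of $G/G^{(d)}$ would therefore separate $E_+$ from $E_-$, so there is none.

Finally, let $A_1$ and $B_1$ be the images of $A$ and $B$ in $G/G^{(d)}$.
The amalgam $(A_1,B_1;A_1\cap B_1)$ is strongly embedded in $G/G^{(d)}$. Two
morphisms from $A_1$ and $B_1$ to a group of $\Sol_d$ which agree on
$A_1\cap B_1$ induce morphisms from $A$ and $B$ which agree on $D$, and so
they extend uniquely to $G/G^{(d)}$. Hence $G/G^{(d)}$ is also the
amalgamated coproduct of this new amalgam.
\end{proof}

\subsection*{Closures in free groups}

Let $H$ be a subgroup of a free group~$\Phi$. The \emph{pro-$\Sol_d$
closure} of $H$ is the intersection of the subgroups $HN$, where $N$ ranges
over the normal subgroups of $\Phi$ for which $\Phi/N$ is a finite group
of~$\Sol_d$. Marion, Silva, and Tracey \cite{marion} prove that if $H$ is
finitely generated and $d\leq 2$, then membership in this closure is
decidable. Umirbaev's theorem \cite{umirbaev} concerns the subgroup
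$H\Phi^{(3)}$, which in general may be smaller than the closure. The finite
models of Section~2 allow us to handle the closure itself, for all the
remaining values of~$d$.

\begin{theorem}
\label{closure}
Let $d\geq 3$. There is a finitely generated subgroup of a finitely
generated free group whose pro-$\Sol_d$ closure has undecidable membership
problem.
\end{theorem}

\begin{proof}
We use Section~2 with $\Gamma$ free of rank two. Let $\Phi$ be the free
product of $\Gamma$ with the free group on symbols $a_q$, $q\in Q$, and put
\[
b_q=[a_q,\alpha,\beta]\in\Phi^{(d-1)} .
\]
For $z\in F_0$ define $\widehat{z}\in\Phi$ as in (\ref{hat}), with $b_q$ in
place of $\delta(v_q)$. Let $H$ be the subgroup generated by $\Gamma$, the
elements $b_q^{\,p}$, and the elements $\widehat{z}$ with $z\in\Rel_0$.

Suppose that $m\in E_-$, and use bars for images in $\Phi/\Phi^{(d)}$. The
$\Gamma$-conjugates of the $\overline{b}_q$ generate a subgroup $W$ of the
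abelian group $\overline{\Phi}^{(d-1)}$. Since $H$ contains $\Gamma$ and the
$b_q^{\,p}$, the quotient $W/(W\cap\overline{H})$ is an $\Fp\Gamma$-module,
and $\Gamma^{(d-1)}$ acts trivially on it. The module map sending $v_q$ to
the class of $b_q$ kills $\Rel_0$, so by Proposition~\ref{rejected} it kills
$w_m$. Thus $\widehat{w}_m$ lies in $H\Phi^{(d)}$, and hence in the closure
of~$H$.

Suppose that $m\in E_+$, and take $P$, $V$, and $f$ as in
Proposition~\ref{accepted}. Map $\Phi$ to the finite group
$V\rtimes P\in\Sol_d$ by sending $\Gamma$ onto $P$ and $a_q$ to $f(u_q)$.
Then $b_q$ goes to $f(u_q)(\alpha-1)(\beta-1)=f(v_q)$, and so $\widehat{z}$
goes to $f(z)$ for every $z\in F_0$. It follows that $H$ is mapped into $P$,
while $\widehat{w}_m$ is mapped to a nontrivial element of~$V$. Thus
$\widehat{w}_m$ is not in the closure of~$H$. The result follows from
Lemma~\ref{machine}.
\end{proof}

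We close with two questions that our method leaves open. The collapse in
Lemma~\ref{collapse} uses a specific term of the derived series, and gives
no information about overgroups of larger derived length.

\begin{question}
Is it decidable whether an amalgam of two finite groups is embeddable in
some solvable group, or in some finite solvable group? Are these two
conditions equivalent?
\end{question}

For $p=2$, one of our factors has class at most two, but the other may have
class three.

\begin{question}
Is embeddability in $\Sol_4$ decidable for amalgams of two finite nilpotent
groups of class two?
\end{question}

\begin{thebibliography}{99}

\bibitem{brude}
Javier Brude and Rom\'an Sasyk, \emph{The word problem in verbal products of
groups}, arXiv:2609.31289.

\bibitem{gurevich}
Yu.~Sh. Gurevich, \emph{The problem of equality of words for certain classes
of semigroups}, Algebra i Logika \textbf{5} (1966), no.~5, 25--35 (Russian).

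\bibitem{hall}
Philip Hall, \emph{On the finiteness of certain soluble groups}, Proc.
London Math. Soc. (3) \textbf{9} (1959), 595--622.

\bibitem{higman}
Graham Higman, \emph{Amalgams of $p$-groups}, J. Algebra \textbf{1} (1964),
301--305.

\bibitem{jackson}
Marcel Jackson, \emph{The embeddability of ring and semigroup amalgams is
undecidable}, J. Austral. Math. Soc. Ser. A \textbf{69} (2000), 272--286.

\bibitem{kharone}
O.~G. Kharlampovich, \emph{A finitely presented solvable group with
unsolvable word problem}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{45} (1981),
852--873 (Russian).

\bibitem{khartwo}
O.~G. Kharlampovich, \emph{The universal theory of the class of finite
nilpotent groups is undecidable}, Mat. Zametki \textbf{33} (1983), 499--516
(Russian).

\bibitem{leinen}
Felix Leinen, \emph{An amalgamation theorem for soluble groups}, Canad.
Math. Bull. \textbf{30} (1987), no.~1, 9--18.

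\bibitem{magidin}
Arturo Magidin, \emph{Amalgams of nilpotent groups of class two}, J. Algebra
\textbf{274} (2004), 1--63, arXiv:math/0105233.

\bibitem{maierone}
Berthold~J. Maier, \emph{Amalgame nilpotenter Gruppen der Klasse zwei},
Publ. Math. Debrecen \textbf{31} (1985), 57--70.

\bibitem{maiertwo}
Berthold~J. Maier, \emph{Amalgame nilpotenter Gruppen der Klasse zwei II},
Publ. Math. Debrecen \textbf{33} (1986), 43--52.

\bibitem{marion}
Claude Marion, Pedro~V. Silva, and Gareth Tracey, \emph{The pro-$k$-solvable
topology on a free group}, arXiv:2304.10235.

\bibitem{neumann}
B.~H. Neumann, \emph{Permutational products of groups}, J. Austral. Math.
Soc. \textbf{1} (1960), 299--310.

\bibitem{rogers}
Hartley Rogers, Jr., \emph{Theory of recursive functions and effective
computability}, McGraw-Hill, New York, 1967.

\bibitem{sapir}
Mark~V. Sapir, \emph{Algorithmic problems for amalgams of finite
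semigroups}, J. Algebra \textbf{229} (2000), 514--531.

\bibitem{serre}
Jean-Pierre Serre, \emph{Trees}, Springer-Verlag, Berlin, 1980.

\bibitem{slobodskoi}
A.~M. Slobodskoi, \emph{Undecidability of the universal theory of finite
groups}, Algebra i Logika \textbf{20} (1981), 207--230 (Russian).

\bibitem{umirbaev}
U.~U. Umirbaev, \emph{The occurrence problem for free solvable groups},
Algebra i Logika \textbf{34} (1995), 211--232 (Russian).

\end{thebibliography}

\end{document}
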